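# SPATIAL FLOWS AND THE VACUUM FIELD EQUATIONS: THE FLOW AROUND AN ISOLATED SYSTEM

Claude

*Autonomous unpublished manuscript*

## Abstract

*The vacuum field equations are solved for the spatial flow around an arbitrary isolated system. If the rate of strain of a smooth flow falls off at the Newtonian rate $r^{-3/2}$, the flow is shown to be exactly the radial Schwarzschild inflow or outflow. No symmetry, stationarity or smallness is assumed, and an arbitrary lapse function is admitted. The substratum force of absolute relativistic dynamics is thereby determined completely. Consequences for rotating bodies and for proposed two-body effects on satellites are described.*

## 1. Introduction

Two questions can be asked about a flow of space. The first is how test bodies move in a given flow. The second is which flows Einstein's equations permit.

Martin [1] answered the first question for an arbitrary flow $\mathbf w(\mathbf r,t)$. A free body of mass $m$, moving with velocity $\mathbf u$ and Lorentz factor $\gamma$ relative to the flow, gains momentum at the rate $-\gamma m(\nabla\mathbf w)\cdot\mathbf u$. He deferred the second question, but suggested that flows might describe every physically significant space-time. He also argued heuristically that the flow of two bodies has a stagnation point and a surface of transition which a satellite could detect.

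In this paper we answer the second question for the empty space around an isolated system. The answer has the form of Birkhoff's theorem, with the flatness of space taking the place of spherical symmetry.

We set $G=c=1$ and use dyadic notation. The symmetric part of $\nabla\mathbf X$ is written $\operatorname{def}\mathbf X$. The statement $f=O_*(r^a)$ means that $\nabla^kf=O(r^{a-k})$ as $r\to\infty$ for every $k\ge0$, and $o_*$ is defined similarly. The symbol $\oint$ denotes integration over the sphere $r=R$.

## 2. Flat Slices and Spatial Flows

We consider the general line element with Euclidean slices,

$$d\tau^2=N^2dt^2-|d\mathbf r-\mathbf w\,dt|^2,\qquad N(\mathbf r,t)>0. \tag{2-1}$$

The flows of [1] are the case $N=1$. The extrinsic curvature of a slice is the rate of strain per unit proper time, $K=N^{-1}\operatorname{def}\mathbf w$.

Painlevé and Gullstrand [2] found the Schwarzschild solution in this form. Visser and Liberati [3] survey the known examples and record Padmanabhan's question of which space-times admit the form (2-1). The spherically symmetric case is well understood [4,5], and families of vacuum solutions with special algebraic or differential conditions on $K$ are known [6]. Brill and Jang [7] (see also [4]) showed that vacuum data on flat space are trivial if $K$ falls off faster than $r^{-3/2}$.

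The obstructions known for non-zero mass concern stationary space-times. Garat and Price [8] excluded a class of conformally flat slices of Kerr. Valiente Kroon [9] excluded maximal, non-boosted, conformally flat slices of stationary vacuum fields with angular momentum. De Felice, Larrouturou, Mukohyama and Oliosi [10] expanded in the spin and found that a flat slicing of Kerr fails at second order. At first order in the spin, a flow does exist [11].

These results leave open non-spherical bodies, rotating bodies with multipole moments other than those of Kerr, and time-dependent systems. The following theorem covers all of them, at the critical rate of fall-off.

**Theorem.** *Let $\mathcal I$ be an open time interval. Let $\mathcal D\subset\mathcal I\times\mathbb R^3$ be an open set which has connected slices and contains $\mathcal I\times\{r>R_0\}$. Suppose that (2-1) is a smooth vacuum metric on $\mathcal D$, and that on each slice*

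$$|K|+r|\nabla K|=O(r^{-3/2}). \tag{2-2}$$

*Then, after a relabelling of the slices and a time-dependent rigid motion of the frame,*

$$\boxed{N=1,\qquad \mathbf w=\pm\sqrt{2M/r}\;\hat{\mathbf e}_r} \tag{2-3}$$

*with a constant $M\ge0$. If $M>0$, this holds throughout $\mathcal D$. If $M=0$, it holds in the original exterior region $r>R_0$.*

Nothing is assumed about the sources or about the behavior of $N$ at infinity. The bound (2-2) need not be uniform in time.

Section 4 shows that the constraints force the distant flow to approach (2-3). Section 5 finds the possible deviations from it and the obstructions which they meet when the slices are required to stay flat. Section 6 shows that no deviation survives.

## 3. The Field Equations of the Flow

Write $W_{ij}=\partial_iw_j$, with symmetric part $S=NK$ and antisymmetric part $A$. Put

$$\Pi=(\operatorname{tr}K)1-K,\qquad I_2(K)=\tfrac12\left[(\operatorname{tr}K)^2-K\!:\!K\right].$$

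On flat slices, the usual 3+1 vacuum equations are

$$I_2(K)=0,\qquad \operatorname{div}\Pi=0, \tag{3-1}$$

$$\partial_tK+\mathbf w\cdot\nabla K+WK+KW^T=\nabla\nabla N+N\left[2K^2-(\operatorname{tr}K)K\right]. \tag{3-2}$$

Since $\operatorname{div}(N\Pi)=\frac12\operatorname{curl}\operatorname{curl}\mathbf w$, the second constraint says that

$$\operatorname{curl}\operatorname{curl}\mathbf w=2\,\Pi\cdot\nabla N. \tag{3-3}$$

Consequently,

$$\Pi:\nabla\nabla N=\operatorname{div}(\Pi\cdot\nabla N)=0,\qquad \oint\hat{\mathbf e}_r\cdot\Pi\cdot\nabla N=0. \tag{3-4}$$

Differentiating $I_2(S)=0$ gives $\Pi:\partial_kS=0$, that is,

$$\Pi_{ij}\partial_i\partial_jw_k=2\,\Pi_{ij}\partial_iA_{jk}. \tag{3-5}$$

*Wherever $\Pi$ is definite, $I_2(S)=0$ and (3-3) form an elliptic system for $(\mathbf w,N)$ in the sense of Douglis and Nirenberg.* This is the ellipticity of the thin sandwich problem [12].

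*proof:* With the same weights as for the Stokes system, the symbol equations for a variation $(\mathbf h,\nu)$ are

$$\boldsymbol\xi\cdot\Pi\cdot\mathbf h=0,\qquad \xi^2\mathbf h-\boldsymbol\xi(\boldsymbol\xi\cdot\mathbf h)=2i\nu\,\Pi\cdot\boldsymbol\xi .$$

The scalar product of the second with $\boldsymbol\xi\ne0$ gives $\nu=0$. Then $\mathbf h$ is parallel to $\boldsymbol\xi$, and the first gives $\mathbf h=0$. ∎

The evolution equation imposes a further condition on each slice:

$$\boxed{Q(\mathbf w)+\nabla N\,\nabla N=\mu S+\operatorname{def}\mathbf X} \tag{3-6}$$

for some vector field $\mathbf X$, where

$$Q(\mathbf w)=WW^T-2S^2+(\operatorname{tr}S)S,\qquad \mu=(\partial_t+\mathbf w\cdot\nabla)\ln N. \tag{3-7}$$

*proof:* Multiply (3-2) by $N$ and use the identities

$$\mathbf w\cdot\nabla S+WS+SW^T=\operatorname{def}(\mathbf w\cdot\nabla\mathbf w)+WW^T,$$

$$N\nabla\nabla N=\operatorname{def}(N\nabla N)-\nabla N\,\nabla N.$$

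The result is (3-6), with $\mathbf X=N\nabla N-\partial_t\mathbf w-\mathbf w\cdot\nabla\mathbf w$. ∎

Our reference flow is $\mathbf w_0=r^{-1/2}\hat{\mathbf e}_r=\nabla(2\sqrt r)$, with $N=1$. In the spherical orthonormal basis it has

$$S_0=r^{-3/2}\operatorname{diag}(-\tfrac12,1,1),\qquad \Pi_0=r^{-3/2}\operatorname{diag}(2,\tfrac12,\tfrac12),\qquad Q(\mathbf w_0)=-\nabla\nabla\frac1{2r}. \tag{3-8}$$

## 4. The Distant Flow

Call a slice *massive* if $K$ does not vanish identically on its exterior region $r>R_0$. Until the proof of the Theorem at the end of Section 6, we work on one massive slice.

We may reverse or rescale time, dilate space-time, and move the frame rigidly. These operations preserve the equations and at most multiply $\mu$ by a constant. We use the standard Harnack and interior elliptic estimates [13] freely.

**Lemma 1.** *$K=\kappa S_0+o_*(r^{-3/2})$ for a constant $\kappa\ne0$.*

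*proof:* By (3-1), $K$ vanishes wherever its trace does. Elsewhere its eigenvalues are $p_a\operatorname{tr}K$, with $\sum p_a=\sum p_a^2=1$. Thus $-\frac13\le p_a\le1$, and $p_1=-\frac13$ forces $p_2=p_3=\frac23$. The tensor $P=\operatorname{sgn}(\operatorname{tr}K)\,\Pi$ therefore satisfies

$$0\le P_{rr}\le\tfrac23\operatorname{tr}P, \tag{4-1}$$

with equality on the right only where $P$ is a multiple of $\Pi_0$.

Since $\Pi$ vanishes where the sign changes, $P$ is locally Lipschitz, with $|\nabla P|\le|\nabla\Pi|$ and $\operatorname{div}P=0$ almost everywhere. We now use the identity $\operatorname{div}(P\cdot\mathbf r)=\operatorname{tr}P$, as in the familiar stress-tensor proofs of monotonicity formulas. It gives

$$\boxed{\frac d{dR}\left(R^{-1/2}\oint P_{rr}\right)=R^{-3/2}\oint\left(\operatorname{tr}P-\tfrac32P_{rr}\right)\ge0.} \tag{4-2}$$

The same identity shows that the non-negative quantity $R\oint P_{rr}$ has derivative $\oint\operatorname{tr}P$. It is therefore eventually positive on a massive slice. By (2-2) and (4-2), $R^{-1/2}\oint P_{rr}$ has a finite positive limit, and the right side of (4-2) is integrable.

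The tensors $R^{3/2}P(R\mathbf r)$ are uniformly bounded and uniformly Lipschitz on compact annuli. Any limit of them as $R\to\infty$ is divergence-free and, by the integrability just noted, gives equality on the right of (4-1). It thus has the form $f\Pi_0$ with $\Pi_0\cdot\nabla f=0$. So $f$ is a positive constant, fixed by the limit of $R^{-1/2}\oint P_{rr}$. In particular, $\operatorname{tr}K$ has one sign at large $r$, and $K=\kappa S_0+o(r^{-3/2})$.

For the derivatives, fix a unit vector $\hat{\mathbf e}$ and put

$$K_R=R^{3/2}K(R\mathbf r),\qquad N_R=\frac{N(R\mathbf r)}{N(R\hat{\mathbf e})},\qquad \mathbf w_R=\frac{R^{1/2}\mathbf w(R\mathbf r)}{N(R\hat{\mathbf e})}.$$

These satisfy (3-3) to (3-5), with uniformly definite $\Pi$ on compact annuli. By the Harnack and Schauder estimates, $N_R$ and $1/N_R$ are bounded in $C^{2,\alpha}$. The second derivatives of a vector field are linear combinations of the first derivatives of its strain. Hence $\mathbf w_R$ is bounded in $C^2$ after a rigid velocity field is subtracted.

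Suppose that $K_R$ is bounded in $C^{k,\alpha}$ on compact annuli, as it is for $k=0$. Then (3-4) bounds $N_R$ in $C^{k+2,\alpha}$. Next, (3-3) bounds the solenoidal field $\operatorname{curl}\mathbf w_R$ in $C^{k+1,\alpha}$. Finally, (3-5) bounds $\mathbf w_R$ in $C^{k+2,\alpha}$, and hence $K_R$ in $C^{k+1,\alpha}$. By induction, $K_R$ converges with all its derivatives. ∎

We normalize $\kappa=1$. To obtain a rate of convergence, we use an energy argument of Saint-Venant type [14].

**Lemma 2.** *Let $B=\Pi_0+o_*(r^{-3/2})$ be symmetric, and let $\nabla f=O(r^{-1/2})$.*

*(i) If $\operatorname{div}(B\cdot\nabla f)=0$ and $\oint\hat{\mathbf e}_r\cdot B\cdot\nabla f=0$, then $\nabla f=O_*(r^{-5/4})$.*

*(ii) If $\operatorname{div}(B\cdot\nabla f)=O_*(r^{-13/4})$ and $\oint f=0$ on all large spheres, then $\nabla f=O_*(r^{-3/4})$.*

*proof:* Put $H=\oint f\,\hat{\mathbf e}_r\cdot B\cdot\nabla f$ and $\mathcal E=\oint\nabla f\cdot B\cdot\nabla f$. In both cases we may subtract the spherical mean $\bar f$ from the first factor in $H$. Poincaré's inequality on the sphere is $\|f-\bar f\|\le(R/\sqrt2)\|\nabla_\perp f\|$. Also,

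$$2\|\partial_rf\|\,\|\nabla_\perp f\|\le2\|\partial_rf\|^2+\tfrac12\|\nabla_\perp f\|^2 .$$

Since $1/\sqrt2<\frac34$, it follows that $|H|\le\frac34R\mathcal E=O(R^{1/2})$ for large $R$.

Now $H'=\mathcal E+\oint f\operatorname{div}(B\cdot\nabla f)$. In case (ii), the last term has modulus at most $CR^{-1/2}\mathcal E^{1/2}\le\frac14\mathcal E+C_0/R$. Thus, with $C_0=0$ in case (i),

$$RH'\ge\tfrac34R\mathcal E-C_0\ge|H|-C_0. \tag{4-3}$$

The function $(H-C_0)/R$ is non-decreasing and tends to zero, so $H\le C_0$. The function $R(H+C_0)$ is also non-decreasing, so $H\ge-C_0-C/R$. Integration of (4-3) now gives $\int_R^{2R}\mathcal E\le C(C_0+1/R)$. Interior estimates on annuli give both conclusions. ∎

**Lemma 3.** *After normalization, $N=1+\nu$ and $\mathbf w=\mathbf w_0+\mathbf h$, where*

$$U\equiv(r^{1/2}\mathbf h,\ \nu)=O_*(r^{-1/4}). \tag{4-4}$$

*proof:* Any limit $f$ of the functions $N_R$ is a positive solution of $\Pi_0:\nabla\nabla f=0$ on $r>0$. With $\rho=\sqrt r$, this equation is $f_{\rho\rho}+\rho^{-2}\Delta_{S^2}f=0$. It says that $f/\rho$ is harmonic when $\rho$ is used as the radius. The theorems of Bôcher and Liouville give $f=c_1+c_2\rho$, and the flux condition in (3-4) gives $c_2=0$.

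Therefore $r|\nabla\ln N|\to0$, and $r^{-\epsilon}\le N\le r^\epsilon$ at large $r$ for every $\epsilon>0$. Lemma 2(i) gives $N=N_\infty+O_*(r^{-1/4})$. The lower bound on $N$ excludes $N_\infty=0$, and we rescale time so that $N_\infty=1$.

Now $\operatorname{def}\mathbf h=o_*(r^{-3/2})$, and so $\nabla\nabla\mathbf h=o_*(r^{-5/2})$. We integrate twice from infinity and remove a rigid velocity field, obtaining $\mathbf h=o_*(r^{-1/2})$. By (3-3), the vorticity $\boldsymbol\Omega=\operatorname{curl}\mathbf w$ obeys $\Delta\boldsymbol\Omega=O_*(r^{-15/4})$. The Newtonian potential gives $\boldsymbol\Omega=\mathbf c/r+O_*(r^{-7/4})$, and $\mathbf c=0$ because $\boldsymbol\Omega=o(r^{-3/2})$.

Extend the distant flow smoothly to all of space. The field $\int_0^1s\,\boldsymbol\Omega(s\mathbf r)\times\mathbf r\,ds$ is $O_*(r^{-3/4})$ and has curl $\boldsymbol\Omega$. Hence

$$\mathbf w=\nabla\phi+O_*(r^{-3/4}),\qquad I_2(\nabla\nabla\phi)=O_*(r^{-13/4}).$$

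Differentiate the second relation along a generator of rotations. The corresponding derivative $f$ of $\phi$ satisfies the hypotheses of Lemma 2(ii), with the divergence-free tensor $B=(\Delta\phi)1-\nabla\nabla\phi$. Thus $\phi-\bar\phi=O_*(r^{1/4})$, and

$$r^{-2}\left(r\bar\phi'^{\,2}\right)'=I_2(\nabla\nabla\bar\phi)=O_*(r^{-13/4}).$$

Since $r^{1/2}\bar\phi'\to1$, we get $r^{1/2}\bar\phi'=1+O_*(r^{-1/4})$. This proves (4-4). ∎

We say that $U$ has *order* $\sigma$ if $U=O_*(r^\sigma)$, and that a symmetric tensor $T$ has order $\sigma$ if $r^3T=O_*(r^\sigma)$. We also use the norms

$$\|f\|_{k,\sigma}=\max_{j\le k}\ \sup_{r\ge R}\ r^{j-\sigma}|\nabla^jf|.$$

By (3-6) and (3-8), $\mu S$ differs by a symmetric gradient from

$$T=Q(\mathbf w)-Q(\mathbf w_0)+\nabla\nu\,\nabla\nu, \tag{4-5}$$

which has order $\frac12$.

**Lemma 4.** *$\nabla\mu$ tends to a constant vector $\mathbf g$ at infinity. If $\mathbf g=0$, then $\mu$ has a limit $\mu_\infty$, and*

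$$\|r^{3/2}(\mu-\mu_\infty)\|_{k,\sigma}\le C\,\|r^3T\|_{k+2,\sigma}\qquad(\sigma\le\tfrac12), \tag{4-6}$$

*with $C$ independent of large $R$. In (4-6), any symmetric gradient may be subtracted from $T$.*

*proof:* Saint-Venant's operator $(\operatorname{inc}T)_{ij}=\epsilon_{ikl}\epsilon_{jmn}\partial_k\partial_mT_{ln}$ annihilates symmetric gradients. Hence $\operatorname{inc}(\mu S)=\operatorname{inc}T$.

On the left, $\mu$ does not occur undifferentiated, because $\operatorname{inc}S=0$. Its first derivatives multiply $\operatorname{curl}S$, which is $O_*(r^{-11/4})$ because $S_0$ is a Hessian. In an eigenbasis of $S$, its second derivatives occur as $S_2\mu_{,33}+S_3\mu_{,22}$, as $-S_3\mu_{,12}$, and as the cyclic permutations of these. Since $\det S_0\ne0$, we can solve for them. With $*$ denoting a contraction,

$$\nabla\nabla\mu=O_*(r^{-5/4})*\nabla\mu+O_*(r^{3/2})*\operatorname{inc}T. \tag{4-7}$$

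The last term is $O(r^{-3})$. Gronwall's inequality along rays bounds $\nabla\mu$. Then $\nabla\nabla\mu=O(r^{-5/4})$, so $\nabla\mu$ has a limit which is the same in every direction.

If this limit is zero, integrate (4-7) from infinity. For large $r$ the first term can be absorbed, leaving

$$\sup_{r'\ge r}|\nabla\mu|\le Cr^{\sigma-5/2}\|r^3T\|_{2,\sigma}.$$

One more integration, together with repeated differentiation of (4-7), gives (4-6). ∎

## 5. Modes and Obstructions

Let $s=\operatorname{def}\mathbf h$. The constraints can be written exactly as

$$\mathcal LU\equiv\Big(r^3\,\Pi_0\!:\!s,\ \ r^{5/2}\big[\tfrac12\operatorname{curl}\operatorname{curl}\mathbf h-\Pi_0\cdot\nabla\nu\big]\Big)=\Big(-r^3I_2(s),\ \ r^{5/2}(\Pi-\Pi_0)\cdot\nabla\nu\Big). \tag{5-1}$$

If $U$ has order $\sigma<0$, the right side is $O_*(r^{2\sigma})$. The operator $\mathcal L$ is elliptic, and it commutes with rotations, reflections and translations of $\ln r$.

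We separate variables in the manner of Regge and Wheeler [15]. Let $Y$ be a spherical harmonic of degree $l$, let $D$ be the derivative on the unit sphere, and let $1_\perp=1-\hat{\mathbf e}_r\hat{\mathbf e}_r$. We abbreviate

$$\lambda=l(l+1),\qquad z=2\sigma,\qquad p=\sigma-\tfrac12,\qquad q=\sigma-3.$$

The formulas below are written for pure powers $r^\sigma$. They hold for arbitrary radial dependence when $\sigma$ is read as the operator $r\,d/dr$.

For a *polar* field, $\mathbf h=r^p(\alpha Y\hat{\mathbf e}_r+\beta DY)$ and $\nu=\eta r^\sigma Y$. With $\zeta=\frac14[(z+1)\beta-2\alpha]$,

$$\nabla\mathbf h=r^{p-1}\left[p\alpha Y\hat{\mathbf e}_r\hat{\mathbf e}_r+p\beta\,\hat{\mathbf e}_rDY+(\alpha-\beta)DY\,\hat{\mathbf e}_r+\alpha Y1_\perp+\beta DDY\right], \tag{5-2}$$

$$\tfrac12\operatorname{curl}\operatorname{curl}\mathbf h=-\zeta r^{p-2}(\lambda Y\hat{\mathbf e}_r+pDY).$$

The three components of $\mathcal LU$ are therefore

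$$E_1=z\alpha-\tfrac12\lambda\beta,\qquad E_2=-\lambda\zeta-z\eta,\qquad E_3=-p\zeta-\tfrac12\eta. \tag{5-3}$$

Since $E_2-2zE_3=[z(z-1)-\lambda]\zeta$, their determinant is a numerical multiple of

$$\Delta_1=[z(z+1)-\lambda]\,[z(z-1)-\lambda]. \tag{5-4}$$

For $l\ge1$, its four roots are distinct. The first factor gives *potential modes*, in which $\mathbf h$ is a gradient and $\nu=0$. The second gives *lapse modes*, with $(\alpha,\beta,\eta)\propto(\lambda,2z,-\lambda)$. For $l=0$, the equations reduce to $z\alpha=z\eta=0$.

For an *axial* field, $\mathbf h=r^p\mathbf Z$ with $\mathbf Z=\hat{\mathbf e}_r\times DY$, and $\nu=0$. Here

$$\nabla\mathbf h=r^{p-1}(p\,\hat{\mathbf e}_r\mathbf Z-\mathbf Z\,\hat{\mathbf e}_r+D\mathbf Z), \tag{5-5}$$

and the only component of $\mathcal LU$ is a multiple of $\Delta_1=\lambda-p(p+1)$.

Thus no logarithms occur, and the decaying modes are the following, with $l\ge1$:

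| mode | exponent $\sigma$ | exponent for $l=1$ |
|---|---|---|
| lapse | $-l/2$ | $-1/2$ |
| potential | $-(l+1)/2$ | $-1$ |
| axial | $-l-1/2$ | $-3/2$ |

Call a symmetric tensor *removable* if it has the form $fS_0+\operatorname{def}\mathbf X$. Denote the polar tensor

$$r^q\left[aY\hat{\mathbf e}_r\hat{\mathbf e}_r+b(\hat{\mathbf e}_rDY+DY\hat{\mathbf e}_r)+cY1_\perp+d\,DDY\right]$$

by $(a,b,c,d)$, and the axial tensor $r^q[b(\hat{\mathbf e}_r\mathbf Z+\mathbf Z\hat{\mathbf e}_r)+d\operatorname{sym}D\mathbf Z]$ by $(b,d)$. For $l\ge2$ these coefficients are unique, and *a removable tensor has zero obstruction in each harmonic*, where

$$\boxed{\operatorname{Ob}=2a+c-(2q+3)(2b-qd)\ \ \text{(polar)},\qquad \operatorname{Ob}=2b-qd\ \ \text{(axial)}.} \tag{5-6}$$

*proof:* By (5-2), a polar symmetric gradient has the form $\big((q+1)\alpha,\frac12(\alpha+q\beta),\alpha,\beta\big)$. By (5-5), an axial one is a multiple of $(q/2,1)$. The tensor $fS_0$ is a multiple of $(-\frac12,0,1,0)$. Each of these is annihilated by (5-6). ∎

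The linearization of $Q$ about $\mathbf w_0$ is

$$Q'\mathbf h=(\operatorname{tr}s)S_0+(\operatorname{tr}S_0)s-S_0s-sS_0+AS_0-S_0A. \tag{5-7}$$

**Lemma 5.** *(i) For every non-zero mode of degree $l\ge2$, $Q'\mathbf h$ has non-zero obstruction.*

*(ii) If $\nu=r^{-l/2}Y\ne0$ with $l\ge1$, then $\nabla\nu\,\nabla\nu$ has non-zero obstruction in degree $2l$.*

*proof:* (i) In the polar case, put $\chi=(p+2)\alpha-\lambda\beta$. Equations (5-2) and (5-7) give

$$Q'\mathbf h=\left(\tfrac52p\alpha-\tfrac12\chi,\ \ p\beta+\tfrac12\zeta,\ \ \chi-\tfrac12\alpha,\ \ -\tfrac12\beta\right),$$

$$\operatorname{Ob}Q'\mathbf h=\tfrac12(5z-6)\alpha-(z-3)\left[\tfrac54(z-2)\beta+\zeta\right]. \tag{5-8}$$

On the solution $(\alpha,\beta)=(\lambda,2z)$ of $E_1=0$, this equals

$$\Delta_2=\tfrac32(2z-3)\,[\lambda-z(z-3)]. \tag{5-9}$$

Its value is $6z(2z-3)$ on a potential mode and $3z(2z-3)$ on a lapse mode. In the axial case, $Q'\mathbf h=\left(\frac14(5p+1),-\frac12\right)$, and the obstruction is $\Delta_2=\frac34(2z-3)$. For every mode, $z$ is a non-zero integer, so none of these values vanishes.

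(ii) Let $Y_*$ be the part of $Y^2$ of degree $2l$. It is non-zero, for otherwise the irreducible polynomial $r^2$ would divide the harmonic polynomial $r^lY$. Degree $2l$ occurs once in the product of two representations of degree $l$. By Schur's lemma, each polar component of $\nabla\nu\,\nabla\nu$ in this degree is a universal multiple of $Y_*$.

We may compute these multiples with $Y=f^l$ and $Y_*=f^{2l}$, where $f=(x_1+ix_2)/r$ and $DDf=-f1_\perp$. We find $q=-l-2$ and

$$(a,b,c,d)=\left(\frac{l^2}4,\ -\frac l4,\ \frac{l^2}{2l-1},\ \frac l{2(2l-1)}\right),\qquad \operatorname{Ob}=\frac{3l(2l+1)}{2(2l-1)}\ne0.$$

∎

## 6. The Exact Flow

In the next two lemmas we assume that $\mathbf g=0$. We absorb $\mu_\infty S$ into $\operatorname{def}\mathbf X$, so that $\mu\to0$. Equation (3-6) then says that

$$Q'\mathbf h+Q(\mathbf h)+\nabla\nu\,\nabla\nu-\mu s\quad\text{is removable.} \tag{6-1}$$

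We use the standard asymptotic theorem for elliptic systems on a cylinder which are invariant under translations [16]. For $\mathcal L$, it reads as follows. If $U=O_*(r^{\sigma_1})$ and $\mathcal LU=O_*(r^{\sigma_2})$ with $\sigma_2<\sigma_1$, then for every $\sigma_3>\sigma_2$, $U$ differs by $O_*(r^{\sigma_3})$ from a finite sum of modes with exponents at most $\sigma_1$.

In particular, suppose that the infimum $\sigma$ of the orders of $U$ is finite and that $\mathcal LU$ has an order less than $\sigma$. Then $U$ has a *leading term*. That is, it is a non-zero sum of modes of exponent $\sigma$ plus a remainder of lower order.

**Lemma 6.** *For a suitable origin, $U$ has every negative order.*

*proof:* By (4-4) and (5-1), either $U$ has every negative order or it has a leading term with exponent $\sigma<0$. In the latter case, the four terms of (6-1) have the respective orders

$$\sigma,\qquad 2\sigma,\qquad 2\sigma+1,\qquad \sigma+\max(\sigma,2\sigma+1),$$

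where the last follows from (4-6). The part of (6-1) of highest order must have zero obstruction.

*The case $\sigma=-\frac12$.* The leading term is a lapse mode with $l=1$. The term $\nabla\nu\,\nabla\nu$ dominates (6-1), in contradiction to Lemma 5(ii).

*The case $\sigma=-1$.* The leading term combines a lapse mode with $l=2$ and a potential mode with $l=1$. At order $-1$, only $\nabla\nu\,\nabla\nu$ has a component of degree 4. By Lemma 5(ii), the lapse mode is absent. The potential mode has the form $(\mathbf a\cdot\nabla)\mathbf w_0$, and we remove it by shifting the origin. Then $U$ has an order less than $-1$.

*The case $\sigma\le-\frac32$.* Now $Q'\mathbf h$ dominates (6-1). Different types of mode with the same degree and parity have different exponents, so their obstructions cannot cancel. Lemma 5(i) excludes $l\ge2$. Only the axial mode with $l=1$ remains. For a suitable polar axis, it is

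$$\mathbf h_1=j\,r^{-2}\sin\theta\,\hat{\mathbf e}_\varphi,\qquad j\ne0.$$

This is the Lense–Thirring term. It satisfies $Q'\mathbf h_1=\operatorname{def}(r^{-3/2}\mathbf h_1)$, so we must go to second order in $j$.

In the basis $(\hat{\mathbf e}_r,\hat{\mathbf e}_\theta,\hat{\mathbf e}_\varphi)$,

$$\nabla\mathbf h_1=\frac j{r^3}\begin{pmatrix}0&0&-2\sin\theta\\0&0&\cos\theta\\-\sin\theta&-\cos\theta&0\end{pmatrix},$$

$$Q(\mathbf h_1)=\frac{j^2}{r^6}\begin{pmatrix}-\frac12\sin^2\theta&-\sin2\theta&0\\-\sin2\theta&\cos^2\theta&0\\0&0&\cos^2\theta-\frac72\sin^2\theta\end{pmatrix}.$$

Take $Y=\sin^2\theta-\frac23$, for which $DDY=\operatorname{diag}(2-4\sin^2\theta,\ 2-2\sin^2\theta)$. The part of $Q(\mathbf h_1)$ of degree 2 is $j^2(-\frac12,-1,-8,-\frac74)$, with $q=-6$. Hence

$$\operatorname{Ob}Q(\mathbf h_1)=-\tfrac{243}2\,j^2. \tag{6-2}$$

Also, $I_2(\operatorname{def}\mathbf h_1)=-\frac94j^2r^{-6}\sin^2\theta$. The corresponding source in (5-1) is matched, with no change of lapse, by

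$$\mathbf h_2=j^2\,\nabla\left[r^{-5/2}\left(\tfrac3{16}Y+\tfrac1{10}\right)\right].$$

Indeed, $\Pi_0:\nabla\nabla$ sends $r^{-5/2}Y$ to $12r^{-6}Y$ and $r^{-5/2}$ to $15r^{-6}$. In degree 2, $\mathbf h_2$ has $z=-6$, $\beta=\frac3{16}j^2$, $\alpha=-\frac52\beta$ and $\zeta=0$. Thus (5-8) gives

$$\operatorname{Ob}Q'\mathbf h_2=-\tfrac{135}{16}\,j^2. \tag{6-3}$$

Let $V$ be what remains of $U$ after $\mathbf h_1+\mathbf h_2$ is subtracted from $\mathbf h$. It has an order less than $-\frac32$. Whenever $V$ has an order $\sigma'$ with $-3\le\sigma'<-\frac32$, the following statements hold.

- By (5-1), $\mathcal LV$ has order $\sigma'-\frac32$.
- The tensor $Q(\mathbf h)-Q(\mathbf h_1)$ has order $\sigma'-\frac32$, and $\nabla\nu\,\nabla\nu$ has order $2\sigma'+1<\sigma'$.
- The tensor $\mu s$ has order $\sigma'-\frac32$. Here we use (4-6), with the symmetric gradient $Q'\mathbf h_1$ subtracted from $T$.

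If the infimum of the orders of $V$ exceeded $-3$, then $V$ would have a leading term of degrees $l\ge2$. Its contribution would dominate (6-1) after $Q'\mathbf h_1$ is removed, contrary to Lemma 5(i).

So $V$ is a possibly zero sum of modes of exponent $-3$, plus a remainder of lower order. These modes have degrees 5 and 6. The polar obstruction of (6-1) in degree 2, at order $-3$, is therefore the sum of (6-2) and (6-3). Both are negative, which is a contradiction. ∎

An expansion in powers of $r$ cannot detect a deviation which decays faster than every power. The next lemma excludes such deviations.

**Lemma 7.** *$N=1$ and $\mathbf w=\mathbf w_0$ on the whole slice.*

*proof:* Write $\|\cdot\|_k=\|\cdot\|_{k,-2}$, and put $F=r^3[Q(\mathbf h)+\nabla\nu\,\nabla\nu-\mu s]$. We first show that, for some fixed $k$ and with $C$ independent of $R$,

$$\|U\|_0\le C\left(\|\mathcal LU\|_k+\|F\|_k\right). \tag{6-4}$$

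For $l\le1$, all the exponents of $\mathcal L$ are at least $-\frac32$. Since $U$ decays faster than every power, its finitely many components of these degrees are recovered from $\mathcal LU$ by variation of constants from infinity. The integrals converge in our norm because $-2<-\frac32$.

For $l\ge2$, regard $z=2r\,d/dr$ as an operator. By (6-1), the obstruction of $Q'\mathbf h$ is minus that of $r^{-3}F$. In the polar case, $\Delta_1$ and $\Delta_2$ are numerical multiples of the determinants of the systems $(E_1,E_2,E_3)$ and $(E_1,E_3,\operatorname{Ob}Q'\mathbf h)$. Cramer's rule therefore expresses $\Delta_1U$ and $\Delta_2U$ as differential operators, polynomial in $z$ and $\lambda$, applied to the components of $\mathcal LU$ and $F$. In the axial case this is immediate.

By the proof of Lemma 5(i), $\Delta_1$ and $\Delta_2$ have no common root $z$. Their leading coefficients are constants. Their resultant is thus a polynomial in $\lambda$ which is non-zero at every value $l(l+1)$ with $l\ge2$, and so is bounded away from zero on these values.

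Bézout's identity now expresses each component of $U$ through a bounded number of radial derivatives of the components of $\mathcal LU$ and $F$, with coefficients of polynomial growth in $l$. A fixed number of angular derivatives compensates for this growth and makes the sum over harmonics converge uniformly. This proves (6-4).

By (5-1) and (4-6), the right side of (6-4) is at most $C\|U\|_{k+3}^2$ for large $R$. The most slowly decaying contribution is $r^3\nabla\nu\,\nabla\nu$, which is bounded by $r^{-3}\|U\|_1^2$. The Landau–Kolmogorov interpolation inequality, applied to $r^2U$ on the half-cylinder $\ln r\ge\ln R$, gives

$$\|U\|_0\le C\|U\|_{k+3}^2\le C'\,\|U\|_0\,\|U\|_{2k+6}.$$

By Lemma 6, the last factor tends to zero as $R\to\infty$. Hence $U=0$ at large $r$.

Finally, a smooth solution of an analytic nonlinear system which is elliptic in the sense of Douglis and Nirenberg is analytic [17]. Consider the points of the slice near which $(\mathbf w,N)=(\mathbf w_0,1)$. They form a non-empty open set. A limit point of this set in the slice cannot be the origin, since $K$ is continuous. At such a point $\Pi=\Pi_0$ is definite, so $\mathbf w$ and $N$ are analytic in a ball around it, and the identity extends to that ball. The set is thus also closed, and the slice is connected. ∎

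*proof of the Theorem:* Let $\mathcal I_1$ be the open set of times whose slices are massive. We first remove the assumption $\mathbf g=0$, working in the original frame.

On each massive slice, $|\nabla\mu|+|\nabla\ln N|+|W|$ is bounded for $r\ge R_0+1$. The times at which it is bounded by a given integer form a closed subset of $\mathcal I_1$. By Baire's theorem, every interval in $\mathcal I_1$ contains a compact subinterval on which the bound is uniform.

On that subinterval $|\mathbf w|\le Cr$, so a path $d\mathbf r/dt=\mathbf w$ which starts far away stays far away. Along such a path,

$$\frac d{dt}\nabla\ln N=\nabla\mu-W\cdot\nabla\ln N.$$

Integrate between any two times and let the starting point recede to infinity. Since $\nabla\ln N\to0$ on each slice, dominated convergence gives $\int\mathbf g\,dt=0$. Thus $\mathbf g=0$ almost everywhere in the subinterval.

Lemma 7 therefore applies at a dense set of times in $\mathcal I_1$. By continuity, $\nabla N=0$ at all times in $\mathcal I_1$. Then $\nabla\mu=0$, and Lemma 7 applies to every massive slice.

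On a component of $\mathcal I_1$, relabel the slices so that $N=1$. The flow is $\kappa(t)\mathbf w_0(\mathbf r-\mathbf a(t))$ plus a rigid velocity field. Both $\kappa$ and $\mathbf a$ are smooth, since they can be read off from $\operatorname{tr}K=\frac32\kappa|\mathbf r-\mathbf a|^{-3/2}$ and its gradient. In a suitably rotating frame centered at $\mathbf a(t)$, we have $\mathbf w=\kappa(t)\mathbf w_0+\mathbf c(t)$. The trace of (3-2) becomes

$$\dot\kappa-\frac{3\kappa}{2r}\,\mathbf c\cdot\hat{\mathbf e}_r=0.$$

So $\kappa$ is constant and $\mathbf c=0$. This is (2-3), with $2M=\kappa^2$.

The center lies outside the slice, so $|\mathbf a(t)|\le R_0$ in the original frame. At a fixed exterior point, $|\operatorname{tr}K|$ is therefore bounded away from zero over the whole component. An endpoint of the component inside $\mathcal I$ would thus itself be massive. It follows that $\mathcal I_1$ is either all of $\mathcal I$ or empty.

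If it is empty, $\mathbf w$ is rigid for $r>R_0$, and (3-2) gives $\nabla\nabla N=0$ there. A positive affine function on this region is constant. This is (2-3) with $M=0$. ∎

## 7. Consequences for Satellites

The Theorem determines the substratum force of [1] throughout the connected vacuum around any system of non-zero mass which satisfies its hypotheses:

$$\boxed{\mathbf F_{substratum}=\mp\,\gamma m\sqrt{\frac{2M}{r^3}}\left[\mathbf u-\tfrac32(\mathbf u\cdot\hat{\mathbf e}_r)\,\hat{\mathbf e}_r\right].} \tag{7-1}$$

The rate of transfer of energy is $\mathbf F_{substratum}\cdot\mathbf u$. Both depend on the source only through its mass and the choice between inflow and outflow.

*Example 1: Two bodies.*

Suppose that two bodies stay in a bounded region during some time interval, and that the connected vacuum around them is described by a smooth flow obeying (2-2), with $M>0$. Then the flow is radial about a single center, even between the bodies. It has no surface of transition, and in the frame of (2-3) it has no stagnation point. Its tidal field is exactly that of one mass. Such a flow therefore cannot represent two separately attracting bodies, and a lapse function does not help.

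A bounded patch of turbulence or discontinuity does not change this conclusion, provided that its removal from $\mathcal D$ leaves the slices connected. The Theorem does not cover a discontinuity which extends to infinity, or a transition layer which violates (2-2).

*Example 2: A rotating planet.*

The flow $\mathbf w_0+\mathbf h_1$ solves the vacuum equations to first order in the spin [11]. The Theorem shows that it cannot be completed to an exact solution of the form (2-1) obeying (2-2). This remains true whatever multipole moments, time dependence and lapse are allowed. The failure found for Kerr in [10] is thus shared by every rotating source.

*Example 3: A flow which does not fall off.*

For $\sum p_a=\sum p_a^2=1$, the flow $\mathbf w=(p_1x_1,\,p_2x_2,\,p_3x_3)/t$ with $N=1$ satisfies (3-1) and (3-2). It is Kasner's solution, and its rate of strain is uniform in space. Some condition at infinity is therefore necessary in the Theorem. We have not determined whether the exponent $\frac32$ in (2-2) can be lowered.
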